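\documentclass[10pt,final,letterpaper,twocolumn,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\w}{\mathbf{w}}

\begin{document}
\title{Repair Field Elements from a Single Eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar maximum-distance separable (MDS) code over an extension field can be repaired as a vector code over a sub-field. Shanmugam, Papailiopoulos, Dimakis and Caire proved that choosing repair vectors for such a code is equivalent to choosing one field element per downloaded equation. Their proof, like the later treatment through the field trace, rests on an existence result: every repair vector comes from some field element.

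We give a proof that replaces this step by a formula. The companion matrix has an explicit eigenvector $\w$, and the field element of a repair vector $\mathbf r$ is $\mathbf r^T\w$. Both directions of the theorem follow on multiplying the repair equations by $\w$. The proof uses no counting, no trace and no division in the extension field. The exact \textit{clique-repair} bandwidth of $2$-parity codes and the Guruswami--Wootters characterization of linear repair follow in a few lines each.
\end{abstract}

\section{Introduction}

A storage system protected by an $(n,k)$ MDS code can rebuild a lost node by reading $k$ surviving nodes in full. The amount of data moved during a rebuild is the \textit{repair bandwidth} (BW). Dimakis et al.\ \cite{DGWWR} showed that it can be much smaller when each node holds a vector of sub-symbols and transmits only a few combinations of them.

Reed-Solomon (RS) codes store one scalar per node, but a scalar in an extension field is a vector over a sub-field. Shanmugam, Papailiopoulos, Dimakis and Caire \cite{SPDC} used this to reduce the repair BW of existing codes. Their main result \cite[Theorem 1]{SPDC} converts the design of \textit{repair vectors} into the design of \textit{repair field elements}. From it they derived \textit{clique repair} \cite[Theorem 2]{SPDC}, which solves the design problem for two parities and a quadratic extension.

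Guruswami and Wootters \cite{GW} extended the framework to all nodes and all linear schemes, using the trace and the dual code. Their formulation is the one adopted in later work on scalar codes \cite{TYB,Survey,FQXF}. Two-parity vector codes have recently been studied by combinatorial and geometric methods \cite{ZLH,LW,Wu}, with the aim of finding the best code rather than repairing a given one.

The proofs in \cite{SPDC} and \cite{GW} both start from a field element, build a repair vector out of it, and then need to know that no repair vector has been missed. In \cite{SPDC}, a reference row is multiplied by all the multiplication matrices. Differences of distinct such matrices are invertible, so the products are distinct, and a count shows that they exhaust the rows. In \cite{GW}, one invokes the theorem that every linear functional has the form $y\mapsto\Tr(My)$, which is proved from the nonvanishing of the trace and a dimension count. The abstract version of either argument makes the dual space into a vector space over the extension field and counts its dimension.

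\textbf{Our contributions:}
We go in the opposite direction and \textit{compute} the field element from the repair vector. We write down a column $\w$ whose entries form a basis of the extension field and on which the multiplication matrix $\mathbf P$ of any field element $P$ acts as the scalar $P$. The main theorem of \cite{SPDC} is then the identity
\begin{equation}\label{Eqn:idea}
(\mathbf r^T\mathbf P)\,\w=(\mathbf r^T\w)\,P .
\end{equation}
The eigenvector property is checked in one line, and the basis property is read off from degrees. The earlier proofs are not long, and what we save is their central existence step together with the facts about fields that support it. The complete proof is in Appendices \ref{App:lemma} and \ref{App:main}. We also recover clique repair and the characterization in \cite{GW}, so no generality is lost by dropping the trace.

The theorems below are due to \cite{SPDC} and \cite{GW}, and the vector $\w$ is classical. Its entries are the intermediate values of Horner's rule. They occur in Euler's formula for the dual of a power basis \cite[Ch.~VI, \S5]{Lang} and, as the \textit{triangular basis}, in finite field multipliers \cite{HB}. Treating the entries of an eigenvector as a basis is the idea of Taussky's proof of the Latimer--MacDuffee theorem \cite{Taussky}. Our contribution is to apply this device to the repair equations, which to our knowledge has not been done before. No result from these works is assumed in our proofs.

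\section{Repair of MDS Storage Codes}\label{Sec:Model}

We first recall the model of \cite{SPDC}. Let $\F=\mathbb{GF}(q)$, where $q$ is any prime power, and let $[k]=\{1,\ldots,k\}$.

\subsection{Vector MDS Codes}
Every node holds $m=(n-k)\beta$ sub-symbols from $\F$, so the file size is $M=km$. Systematic node $u\in[k]$ holds $\mathbf x_u\in\F^{m\times1}$. Parity node $\ell\in\{k+1,\ldots,n\}$ holds
\begin{equation}\label{Eqn:vector}
\mathbf y_\ell=\sum_{u=1}^k\mathbf P_u^{(\ell)}\mathbf x_u,
\qquad \mathbf P_u^{(\ell)}\in\F^{m\times m}.
\end{equation}
The code is MDS if every set of $k$ nodes determines the file.

\subsection{Repair Vector Design Problem}
When systematic node $i$ fails, each parity node $\ell$ sends the $\beta$ sub-symbols $(\mathbf R^\ell)^T\mathbf y_\ell$. The columns $\mathbf r^\ell_1,\ldots,\mathbf r^\ell_\beta$ of the \textit{repair matrix} $\mathbf R^\ell\in\F^{m\times\beta}$ are the \textit{repair vectors}. Together, the parities deliver $\mathbf d=\sum_u\mathbf A_u\mathbf x_u$, where
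\begin{equation}\label{Eqn:blocks}
\mathbf A_u=\begin{bmatrix}
(\mathbf R^{k+1})^T\mathbf P_u^{(k+1)}\\ \vdots\\ (\mathbf R^{n})^T\mathbf P_u^{(n)}
\end{bmatrix}\in\F^{m\times m}.
\end{equation}
Put $\gamma_u=\rank\mathbf A_u$. Linear repair is possible exactly when $\gamma_i=m$, and its least cost is then
\begin{equation}\label{Eqn:BW}
\mathrm{BW}=m+\sum_{u\ne i}\gamma_u=\sum_{u=1}^k\gamma_u .
\end{equation}
Indeed, suppose that systematic node $u$ sends $\mathbf S_u\mathbf x_u$ and that $\mathbf x_i=\mathbf D\mathbf d+\sum_{u\neq i}\mathbf E_u\mathbf S_u\mathbf x_u$ for every file. Then $\mathbf D\mathbf A_i=\mathbf I$ and $\mathbf D\mathbf A_u=-\mathbf E_u\mathbf S_u$. The square matrix $\mathbf D$ is thus invertible, and $\mathbf S_u$ has at least $\gamma_u$ rows. Conversely, $\gamma_u$ sub-symbols suffice to describe $\mathbf A_u\mathbf x_u$, which can be subtracted from $\mathbf d$.

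\subsection{Scalar MDS Codes}
A systematic scalar code over $\K=\mathbb{GF}(q^m)$ stores data $x_1,\ldots,x_k\in\K$ and parities
\begin{equation}\label{Eqn:scalar}
y_\ell=\sum_{u=1}^kP_u^{(\ell)}x_u,\qquad P_u^{(\ell)}\in\K .
\end{equation}
If it is MDS, then every $P_u^{(\ell)}$ is nonzero, since node $\ell$ and the systematic nodes other than $u$ must determine $x_u$.

\section{Vectorizing Scalar Codes}

Write $\K=\F[\zeta]$, and let
\[
h(x)=a_0+a_1x+\cdots+a_mx^m,\qquad a_m=1,
\]
be the minimal polynomial of $\zeta$ over $\F$. In \cite{SPDC}, $\zeta$ is taken to be primitive; any generator will do here.

\begin{definition}
The \textit{companion matrix} of $h$, with rows and columns numbered $0,\ldots,m-1$, is
\[
\mathbf C=\begin{bmatrix}
0&\cdots&0&-a_0\\
1&\cdots&0&-a_1\\
\vdots&\ddots&\vdots&\vdots\\
0&\cdots&1&-a_{m-1}
\end{bmatrix}.
\]
\end{definition}

An element $b=\sum_{j<m}b_j\zeta^j$ of $\K$ is represented by the vector and the matrix
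\[
f(b)=[b_0~\cdots~b_{m-1}]^T,\qquad g(b)=\sum_{j<m}b_j\mathbf C^j .
\]
The columns of $\mathbf C$ are $f(\zeta),\ldots,f(\zeta^m)$, so $\mathbf Cf(c)=f(\zeta c)$ and hence $g(b)f(c)=f(bc)$. Thus $g(b)$ is the multiplication operator of \cite{SPDC}. Setting $\mathbf x_u=f(x_u)$, $\mathbf y_\ell=f(y_\ell)$ and $\mathbf P_u^{(\ell)}=g(P_u^{(\ell)})$ turns (\ref{Eqn:scalar}) into (\ref{Eqn:vector}).

\section{Repair Field Elements}

Repair vectors multiply the operators $g(b)$ from the left, so the right-hand side is free to receive an eigenvector. Define $\w=[w_0~\cdots~w_{m-1}]^T\in\K^{m\times1}$ by
\begin{equation}\label{Eqn:w}
w_j=a_{j+1}+a_{j+2}\zeta+\cdots+a_m\zeta^{m-1-j}.
\end{equation}

\begin{lemma}\label{Lem:eigen}
The entries of $\w$ form a basis of $\K$ over $\F$, and $g(b)\w=b\w$ for every $b\in\K$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{App:lemma}.
\end{IEEEproof}

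For a list of elements of $\K$, let $\rank_q$ denote the dimension of its span over $\F$. The following is the main theorem of \cite{SPDC}, with the correspondence made explicit.

\begin{theorem}[{\cite[Theorem 1]{SPDC}}]\label{Thm:main}
Fix a vectorized scalar code and integers $\gamma_1,\ldots,\gamma_k$. Repair matrices with $\rank\mathbf A_u=\gamma_u$ for all $u\in[k]$ exist if and only if there are \textit{repair field elements} $M_j^\ell\in\K$ such that, for all $u\in[k]$,
\begin{equation}\label{Eqn:rank}
\gamma_u=\rank_q\bigl(M_j^\ell P_u^{(\ell)}:\ k<\ell\le n,\ j\in[\beta]\bigr).
\end{equation}
More precisely, $M_j^\ell=(\mathbf r_j^\ell)^T\w$ is a one-to-one correspondence between the two kinds of design, and it preserves every $\gamma_u$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App:main}.
\end{IEEEproof}

\textbf{Remark:} The two proofs never use that $\F$ is finite or that $h$ is irreducible. They hold word for word in the ring $\F[x]/(h)$, for any field $\F$ and any monic $h$ of degree $m$. For $h=x^2$, the nonzero operator $\mathbf C$ is singular and the trace form is degenerate. Hence the invertibility used in \cite{SPDC} and the nondegeneracy used in \cite{GW} are both unnecessary for the theorem.

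\subsection{Illustration on a $(5,3)$ Reed-Solomon Code}
We translate a scheme from \cite{SPDC} into actual repair vectors. Here $q=2$, $h=1+x+x^4$ and $\beta=2$. The parity coefficients are $(1,1,1)$ at node $4$ and $(\zeta^8,\zeta^3,\zeta^{13})$ at node $5$. By (\ref{Eqn:w}),
\[
\w=[\,1+\zeta^3~~~\zeta^2~~~\zeta~~~1\,]^T,
\]
so the element $b$ corresponds to the row $[\,b_3~~b_2~~b_1~~b_0+b_3\,]$. The elements chosen in \cite{SPDC} for the repair of node $1$ give Table \ref{Tab:53}. The lists in (\ref{Eqn:rank}) for $u=1,2,3$ are
\[
(\zeta^{10},\zeta^{11},1,\zeta^6),\ \
(\zeta^{10},\zeta^{11},\zeta^{10},\zeta),\ \
(\zeta^{10},\zeta^{11},\zeta^5,\zeta^{11}).
\]
Their ranks are $4,3,3$, so the repair costs $10$ bits instead of $12$.

\begin{table}[t]
\centering
\caption{Repair of node $1$ of the $(5,3)$ RS code.}
\label{Tab:53}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|}
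\hline
Parity node & Repair field element & Repair vector\\
\hline
$4$ & $\zeta^{10}=\zeta^2+\zeta+1$ & $[0~1~1~1]$\\
$4$ & $\zeta^{11}=\zeta^3+\zeta^2+\zeta$ & $[1~1~1~1]$\\
\hline
$5$ & $\zeta^{7}=\zeta^3+\zeta+1$ & $[1~0~1~0]$\\
$5$ & $\zeta^{13}=\zeta^3+\zeta^2+1$ & $[1~1~0~0]$\\
\hline
\end{tabular}
\end{table}

\section{Clique Repair}

Now take $n-k=2$ and $\beta=1$, so that $m=2$ and $M=2k$. Put $\rho_u=P_u^{(k+2)}/P_u^{(k+1)}$, and join distinct $u,v\in[k]$ by an edge when $\rho_u/\rho_v\in\F$. Two nodes are adjacent exactly when their ratios lie in the same coset of $\F^*$ in $\K^*$. The maximal cliques are therefore the nonempty sets $\{u:\rho_u\in c\F^*\}$. Let $C_i$ be the largest size of a maximal clique that avoids $i$, or $0$ if there is none.

\begin{theorem}[{\cite[Theorem 2]{SPDC}}]\label{Thm:clique}
For a systematic $(k+2,k)$ MDS code over $\mathbb{GF}(q^2)$, vectorized over $\mathbb{GF}(q)$, the least BW of a scheme of Section \ref{Sec:Model} for node $i\in[k]$ is exactly
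\[
2k-C_i=M-\frac{C_i}{2}\,\frac{M}{k}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App:clique}.
\end{IEEEproof}

\textbf{Remark:} The statement in \cite{SPDC} is the lower bound, with $q=p^r$ and the normalization $P_u^{(k+1)}=1$. Allowing non-maximal cliques in the definition of $C_i$ could only weaken that bound.

\section{General Linear Repair}

The same eigenvector handles schemes in which any node may fail and each helper may send any number of $\F$-linear combinations of its sub-symbols. Recall that $c\in\K^n$ is a \textit{dual codeword} if $\sum_uc_uy_u=0$ for every codeword $y$.

\begin{theorem}[{cf.\ \cite[Theorem 4]{GW}}]\label{Thm:GW}
Node $i$ of a linear code of length $n$ over $\K$ can be repaired $\F$-linearly, with at most $b_u$ sub-symbols from each node $u\ne i$, if and only if there are dual codewords $c^1,\ldots,c^m$ such that $\rank_q(c_u^1,\ldots,c_u^m)$ equals $m$ for $u=i$ and is at most $b_u$ for $u\neq i$.
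\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App:GW}.
\end{IEEEproof}

\textbf{Remark:} The standing assumption of \cite{SPDC} that each parity sends $\beta$ sub-symbols cannot be removed from Theorem \ref{Thm:clique}. Take $q=3$, $m=2$ and the $(6,4)$ MDS code with parity coefficients $(1,1,1,1)$ and $(1,\zeta,\zeta+1,\zeta+2)$. The four ratios lie in different cosets, so clique repair of node $1$ costs $7$. The dual codewords
\[
(1,1,1,1,-1,0),\qquad(1-\zeta,0,1,2,\zeta,-1)
\]
have coordinate ranks $2,1,1,1,2,1$. They repair node $1$ at cost $6$, with node $5$ sending two sub-symbols.

\section{Conclusion}

The equivalence between repair vectors and repair field elements is a multiplication by one eigenvector of the companion matrix. This gives a formula for passing between the two descriptions and reduces the proof to Horner's rule. Clique repair and the dual-code characterization are short consequences. Choosing the best field elements for a given code with many parities is a separate problem, which this simplification does not address.

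\appendices

\section{Proof of Lemma \ref{Lem:eigen}}\label{App:lemma}
\begin{IEEEproof}
The $w_j$ are monic polynomials in $\zeta$ of degrees $m-1,\ldots,1,0$, so they form a basis. By (\ref{Eqn:w}), $w_{m-1}=1$ and $w_{j-1}=a_j+\zeta w_j$, where $w_{-1}=h(\zeta)=0$. Hence
\[
(\mathbf C\w)_j=w_{j-1}-a_j=\zeta w_j,\qquad 0\le j<m .
\]
So $\mathbf C\w=\zeta\w$, and $g(b)\w=\sum_jb_j\mathbf C^j\w=b\w$.
\end{IEEEproof}

\section{Proof of Theorem \ref{Thm:main}}\label{App:main}
\begin{IEEEproof}
Since the entries of $\w$ are a basis, $\mathbf z^T\mapsto\mathbf z^T\w$ is an $\F$-linear bijection from rows to field elements. It matches repair vectors $\mathbf r_j^\ell$ with elements $M_j^\ell$, and it sends the rows of $\mathbf A_u$ to
\[
(\mathbf r_j^\ell)^T\mathbf P_u^{(\ell)}\w=(\mathbf r_j^\ell)^T\w\,P_u^{(\ell)}=M_j^\ell P_u^{(\ell)} .
\]
A linear bijection preserves rank, which gives (\ref{Eqn:rank}) in both directions.
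\end{IEEEproof}

\section{Proof of Theorem \ref{Thm:clique}}\label{App:clique}
\begin{IEEEproof}
By Theorem \ref{Thm:main}, a design is a pair $a,b\in\K$, and after division by $P_u^{(k+1)}$ we have $\gamma_u=\rank_q(a,b\rho_u)$. Repair requires $\gamma_i=2$, so $a,b\ne0$. Then $\gamma_u=1$ if $\rho_u$ lies in the coset $H=(a/b)\F^*$, and $\gamma_u=2$ otherwise. The design therefore repairs node $i$ exactly when $\rho_i\notin H$, and by (\ref{Eqn:BW}) it costs
\[
2k-|\{u:\rho_u\in H\}| .
\]
Every coset arises as $H$, and some coset avoids $\rho_i$ because $\K\neq\F$. The minimum cost is thus $2k-C_i$.
\end{IEEEproof}

\section{Proof of Theorem \ref{Thm:GW}}\label{App:GW}
\begin{IEEEproof}
A linear scheme is an identity $\mathbf y_i=\sum_{u\ne i}\mathbf E_u\mathbf S_u\mathbf y_u$ on codewords, in which $\mathbf S_u$ has at most $b_u$ rows. A matrix factors as such a product $\mathbf E_u\mathbf S_u$ exactly when its rank is at most $b_u$. So a scheme exists if and only if there are $\mathbf Z_1,\ldots,\mathbf Z_n\in\F^{m\times m}$, with $\mathbf Z_i$ invertible and $\rank\mathbf Z_u\le b_u$ for $u\ne i$, such that $\sum_u\mathbf Z_u\mathbf y_u=\mathbf 0$ on all codewords.

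Write the encoding as $y_u=\sum_tG_{ut}x_t$. The last condition says that $\sum_u\mathbf Z_u\,g(G_{ut})=\mathbf 0$ for every $t$. By Lemma \ref{Lem:eigen}, multiplying by $\w$ gives the equivalent condition
\[
\sum_uG_{ut}\,\mathbf Z_u\w=\mathbf 0\quad\text{for every }t .
\]
This says that the $m$ rows of $[\,\mathbf Z_1\w~\cdots~\mathbf Z_n\w\,]$ are dual codewords. Finally, $\mathbf Z\mapsto\mathbf Z\w$ is a bijection from $\F^{m\times m}$ to $\K^{m\times 1}$, and $\rank\mathbf Z=\rank_q(\mathbf Z\w)$.
\end{IEEEproof}

\end{document}
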